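\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\def\bbc{{\mathbb C}}
\def\bbq{{\mathbb Q}}
\def\bbr{{\mathbb R}}
\def\bbz{{\mathbb Z}}
\def\calo{{\mathcal O}}
\def\calz{{\mathcal Z}}
\def\gM{{\mathfrak M}}
\def\gs{{\mathfrak s}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On Eta-Einstein Structures on Highly Connected Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every homotopy sphere of dimension $4m-1\geq7$ which bounds a parallelizable manifold carries infinitely many inequivalent negative Sasakian $\eta$-Einstein structures. We then consider all $(2m-2)$-connected $(4m-1)$-manifolds which bound parallelizable manifolds. Suppose that the torsion has odd order, or more generally that the linking form satisfies a condition at the prime $2$, and that the middle Betti number is large compared with the torsion. We prove that such a manifold, whatever its oriented diffeomorphism type, is Sasakian $\eta$-Einstein if and only if this Betti number is even. The examples are links of weighted homogeneous complete intersections, and we show that for such links some condition at the prime $2$ is unavoidable.
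\end{abstract}
\subjclass{Primary 53C25}
\keywords{Sasakian geometry, $\eta$-Einstein metrics, exotic spheres, linking forms, complete intersections}

\maketitle

\section{Introduction}

This paper is concerned with deciding which highly connected manifolds carry a Sasakian $\eta$-Einstein metric, that is, a Sasakian metric with ${\rm Ric}_g=\lambda g+\nu\eta\otimes\eta$. We work in the negative case $\lambda<-2$. Here the transverse geometry is K\"ahler-Einstein of negative scalar curvature, and each structure gives rise to a Lorentzian Sasakian-Einstein metric. Boyer, Galicki and Matzeu \cite{BGM06} used the transverse Aubin-Yau theorem to find infinitely many such structures on the standard and Kervaire spheres of dimension $4m+1$. They also checked by computer that all 28 oriented homotopy 7-spheres carry one. They expected the same of all homotopy spheres which bound parallelizable manifolds, but left the dimensions $4m-1\geq11$ open.

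Later work on the negative case has concentrated on dimension five. Gomez \cite{Gom11,Gom13} and Mu\~noz, Sch\"utt and Tralle \cite{MST20} treated all connected sums of $S^2\times S^3$ and many manifolds with torsion. In higher dimensions the closest results concern positive structures. Boyer and Galicki \cite{BG06} found them on manifolds homeomorphic to $\#2k(S^{2m-1}\times S^{2m})$ and on certain rational homology spheres. Liu, Sano and Tasin \cite{LST22} found Sasakian-Einstein metrics on all homotopy spheres bounding parallelizable manifolds, and Jeong, Kim, Park and Won \cite{JKPW26} found them on $\#2k(S^3\times S^4)$.

We first confirm the expectation of \cite{BGM06}: every element of $bP_{4m}$, $m\geq2$, carries infinitely many inequivalent negative Sasakian $\eta$-Einstein structures (Theorem \ref{spheres}). The proof is short. It rests on the periodicity of the signature of Brieskorn varieties, an idea which goes back to Neumann \cite{Neu74} and is used in another form in \cite{LST22}.

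Our main result, Theorem \ref{main}, passes from spheres to closed $(2m-2)$-connected $(4m-1)$-manifolds $M$ which bound parallelizable manifolds. Suppose that the torsion of $H_{2m-1}(M)$ has odd order, and that $b_{2m-1}(M)$ exceeds a bound depending only on $m$ and that order. {\it Then $M$ admits a negative Sasakian $\eta$-Einstein structure if and only if it admits a Sasakian structure, and this happens if and only if $b_{2m-1}(M)$ is even.} The statement concerns the given smooth manifold, so we must prescribe the linking form, its quadratic refinement and the exotic smooth structure along with the homology.

The theorem also allows $2$-torsion, subject to the condition $(*)$ of Definition \ref{levels}. The condition holds if the $2$-torsion is $(\bbz/2^k)^s$, and also if the linking form is a sum of cyclic forms. We do not know whether it can be removed. We do prove that it cannot simply be dropped for links of weighted homogeneous complete intersections: in each dimension $4m-1$ there are linking forms which occur for no such link (Theorem \ref{obstruction}).

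All the topological invariants other than the Betti number are first realized on a Seifert 3-manifold. Bryden and Deloup \cite{BD04} showed that every linking form of odd order belongs to a Seifert manifold. Hillman \cite{Hil11} extended this to homogeneous $2$-torsion and found restrictions in general. We need in addition that the Seifert manifold is the link of a complete intersection, with prescribed signature modulo a given integer. We then raise the dimension without changing these data, and adjust the Betti number by cyclic covers and an argument of Hilbert-Kamke type.

The plan of the paper is the following. Section 2 collects what we need about links and highly connected manifolds, and Section 3 treats homotopy spheres. In Section 4 we express the linking form through the circle action. Sections 5 and 6 contain the constructions in dimension three and in higher dimensions. The main theorem is proved in Section 7, and the last section gives the obstruction at the prime $2$.

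\section{Links and Highly Connected Manifolds}

\begin{defn}
A {\it cone} of dimension $n\geq1$ is the zero set $V\subset\bbc^{n+k}$ of a map $f=(f_1,\ldots,f_k)$ whose differential has rank $k$ on $V\setminus0$, where $f_i$ is a weighted homogeneous polynomial of degree $d_i$ for positive integer weights $w_j$. Unless we say otherwise, the resulting action of the circle $T$ on $V$ is effective.
\end{defn}

We write $L(V)$ for the link, $W(V)$ for the Milnor fiber and $\calz(V)$ for the projective orbifold $L(V)/T$. The manifold $W(V)$ is parallelizable and $(n-1)$-connected, and its boundary $L(V)$ is $(n-2)$-connected \cite{Ham71}. Put $b(V)=b_{n-1}(L(V))$, and for even $n$ let $\sigma(V)$ be the signature of $W(V)$. Define
\begin{gather*}
P_k(V)=\sum w_j^k-\sum d_i^k,\qquad \omega(V)=P_1(V),\qquad \deg V=\frac{\prod d_i}{\prod w_j},\\
\sum_k c_k(V)u^k=\frac{\prod(1+w_ju)}{\prod(1+d_iu)}.
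\end{gather*}
The $c_k$ and the $P_k$ are related by Newton's identities. In orbifold K-theory
\begin{equation}\label{euler}
T\calz+\calo=\sum\calo(w_j)-\sum\calo(d_i).
\end{equation}
So if $u=c_1(\calo(1))$, the Chern classes of $\calz$ are $c_k(V)u^k$, and $\int_\calz u^{n-1}=\deg V$.

We call two negative Sasakian $\eta$-Einstein structures {\it inequivalent} if they cannot be joined by a smooth path of such structures, even after applying a diffeomorphism.

\begin{prop}\label{exist}
If $n\geq2$ and $\omega(V)<0$, then $L(V)$ admits a negative Sasakian $\eta$-Einstein structure, and hence a Lorentzian Sasakian-Einstein metric. Cones with different values of $|\omega(V)|^n\deg V$ give inequivalent structures.
\end{prop}

\begin{proof}
The weighted Sasakian structure of the sphere restricts to $L(V)$, and its basic first Chern class is a negative multiple of $[d\eta]_B$. So Theorem 17 and Proposition 23 of \cite{BGM06} give the first statement. The contact form of the Lorentzian Einstein metric is a dimensional constant times $\omega(V)$ times a connection form for the circle action. Its volume is therefore a dimensional constant times $|\omega(V)|^n\deg V$. By the first variation of the scalar curvature, the volume is constant along a path of Einstein metrics with fixed non-zero Einstein constant.
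\end{proof}

Let $\Lambda$ be an even lattice and $\Lambda_0$ its quotient by the radical. The finite group $A=\Lambda_0^*/\Lambda_0$ carries a non-degenerate form $\lk:A\times A\to\bbq/\bbz$ and a quadratic form $q:A\to\bbq/2\bbz$. We use three facts.
\begin{enumerate}
\item[(Q1)] The form $q$ determines the signature of $\Lambda$ modulo $8$ (Milgram's formula).
\item[(Q2)] The form $\lk$ and the signature modulo $8$ determine $q$ up to isomorphism \cite[Theorem 1.11.3]{Nik80}.
\item[(Q3)] Non-degenerate even lattices with isomorphic $q$ become isomorphic after adding even unimodular lattices \cite{Wal72,Dur77}.
\end{enumerate}
Suppose that $n$ is even and $\Lambda=H_n(W)$, where $W^{2n}$ is parallelizable and $(n-1)$-connected. Then $A$ is the torsion of $H_{n-1}(\partial W)\cong H^n(\partial W)$, and $\lk$ is the linking form of $\partial W$. This fixes our sign convention. For even $n\geq4$, an $(n-2)$-connected $(2n-1)$-manifold which bounds a parallelizable manifold bounds such a $W$, by surgery. We recall the classification of these boundaries, due to Wall and Durfee (see also \cite{Cro01}).

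\begin{prop}\label{classif}
Let $n\geq4$ be even. Let $W,W'$ be as above, with $(n-2)$-connected boundaries $M,M'$. Suppose that $b_{n-1}(M)=b_{n-1}(M')$, that the linking forms are isomorphic, and that the signatures of $W$ and $W'$ agree modulo $8|bP_{2n}|$. Then there is an orientation preserving diffeomorphism $M\to M'$.
\end{prop}

\begin{proof}
The manifold $W$ is a handlebody determined by its lattice \cite{Wal62}. The radical contributes $b_{n-1}(M)$ summands $S^{n-1}\times S^n$ to $M$. By (Q2) and (Q3) there are even unimodular lattices $U,U'$ with $H_n(W)\oplus U\cong H_n(W')\oplus U'$. Thus $M\#\Sigma\cong M'\#\Sigma'$, where $\Sigma,\Sigma'\in bP_{2n}$ correspond to $U,U'$. The signatures of $U$ and $U'$ agree modulo $8|bP_{2n}|$, so $\Sigma=\Sigma'$ by \cite{KM63}.
\end{proof}

The $p$-primary part $A_p$ of a linking form is an orthogonal sum of forms on homogeneous groups $(\bbz/p^k)^s$ with distinct $k$. Such a summand has an orthogonal basis, unless $p=2$ and $2^{k-1}\lk(x,x)$ vanishes identically on it \cite{Wal63}.

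\begin{defn}\label{levels}
An integer $k\geq1$ is a {\it level} of $(A,\lk)$ if $\bbz/2^k$ is a direct summand of $A$. The level is {\it even} if $2^{k-1}\lk(x,x)=0$ whenever $2^kx=0$. We denote the number of even levels by $\ev(A)$. The form satisfies {\it condition $(*)$} if no level, except possibly the largest, is even.
\end{defn}

The even levels are exactly those whose homogeneous summand has no orthogonal basis.

\section{$\eta$-Einstein Structures on Homotopy Spheres}

\begin{thm}\label{spheres}
For $m\geq2$, every $\Sigma\in bP_{4m}$ admits infinitely many inequivalent negative Sasakian $\eta$-Einstein structures, and hence infinitely many Lorentzian Sasakian-Einstein metrics.
\end{thm}

\begin{proof}
Put $n=2m$. We use the following results of Brieskorn \cite{Bri66} on the cone $z_0^{a_0}+\cdots+z_n^{a_n}=0$. Its signature is
$$\sigma(a_0,\ldots,a_n)=\sum_{0<x_i<a_i}\sgn\sin\pi\Bigl(\sum_i\frac{x_i}{a_i}\Bigr).$$
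If two of the exponents are each prime to all the others, the link is a homotopy sphere, with class $\sigma/8$ in the cyclic group $bP_{4m}$. Finally, $\sigma(3,6k-1,2,\ldots,2)=(-1)^m8k$. Choose $k\geq1$ so that this last link is $\Sigma$.

Fix all exponents but one, say $a$, and let $d$ be the least common multiple of the fixed ones. Let $\alpha\in\frac1d\bbz$ have fractional part $\beta$. The sum $\sum_{0<x<a}\sgn\sin\pi(\alpha+x/a)$ is $(-1)^{\lfloor\alpha\rfloor}$ times
$$a-1\quad\text{if }\beta=0,\qquad \lceil a(1-\beta)\rceil+\lfloor a(1-\beta)\rfloor-a\quad\text{if }\beta>0.$$
So replacing $a$ by $a+ld$ changes this sum, and hence $\sigma$, by a multiple of $l$.

Apply this to each exponent $2$ in turn, with $l$ a large multiple of $8|bP_{4m}|$. The new exponents are congruent to $2$ modulo $3(6k-1)$, so the link is still a homotopy sphere, and it is still $\Sigma$. Now $\sum1/a_i<1$, so $\omega<0$. Moreover $|\omega|^n\deg V=(1-\sum1/a_i)^n\prod a_i$ is as large as we please. Proposition \ref{exist} completes the proof.
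\end{proof}

\section{Circle Actions and Linking Forms}

In this section $L$ is the link of a cone of dimension $n$, and the action need not be effective. We write $L^{(N)}$ for $L$ with the action composed with the $N$-th power map of $T$. Let $u$ generate $H^2(BT)$, and consider the Gysin sequence
\begin{equation}\label{gysin}
\cdots\to H_T^{i-2}(L)\stackrel{u}{\to}H_T^i(L)\to H^i(L)\stackrel{\partial}{\to}H_T^{i-1}(L)\to\cdots.
\end{equation}
Rationally $H_T^*(L)$ is the cohomology of $L/T$, which satisfies Poincar\'e duality in dimension $2n-2$. Multiplication by $u$ identifies the groups $H_T^{2i}(L)$, $i\geq n$, with a single finite ring $B(L)$, in which the powers of $u$ become the unit element.

Suppose that $L$ is connected. Let $\theta\in H_T^{2n-2}(L)$ be the image under $\partial$ of the orientation class. It is $N$ times the equivariant class of any orbit whose isotropy has order $N$. Define $\int:H_T^{2n-2}(L)\to\bbq$ by $\int\theta=1$. Since $B(L)=H_T^{2n-2}(L)/\bbz\theta$, this induces
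$$\tr:B(L)\to\bbq/\bbz,$$
and we equip $B(L)$ with the form $\tr(xy)$. When $n=1$ we take the orthogonal sum over the components, so that $B(L)$ is a sum of cyclic forms.

Let $x\in H_T^{2n-2}(L)$, and write $ux$ as the Bockstein of $y\in H_T^{2n-1}(L;\bbq/\bbz)$. Comparing \eqref{gysin} for $\bbz$, $\bbq$ and $\bbq/\bbz$ gives $\langle y|_L,[L]\rangle=\pm\int x$ modulo $\bbz$, with a universal sign. This has two consequences. First, $\tr(xy)$ is up to sign the linking pairing of the closed manifold $L\times_TS^{2i+1}$ for large $i$, so it is non-degenerate. Second, if $n$ is even and $a,a'\in H^n_T(L)$ are torsion classes, then $\tr(aa')=\pm\lk(a|_L,a'|_L)$. This sign is the same for all even $n$, and we suppress it.

Let $i:F\subset L$ be an invariant sublink whose normal bundle has equivariant Euler class $e$. The Gysin map $i_!$ commutes with $\partial$, so
\begin{equation}\label{local}
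\tr_L(i_!x)=\tr_F(x),\qquad i^*i_!x=ex.
\end{equation}
If $T$ acts freely off $F$, then $H_T^*(L,F)$ vanishes in high degrees, so $i^*:B(L)\to B(F)$ is an isomorphism. If the isotropy off $F$ has odd order, the same holds for the $2$-primary parts.

\begin{lem}\label{kertr}
Let $n$ be even and let $A$ be the torsion of $H^n(L)$. The subgroup $\ker\tr\subset B(L)$ embeds isometrically in $(A,\lk)$ with cyclic cokernel. The embedding is onto if $\theta\in\bbz u^{n-1}$.
\end{lem}

\begin{proof}
In degrees at most $n-2$ we have $H_T^*(L)=H^*(BT)$. The class $u^{n/2}$ has infinite order, so $H_T^{n-1}(L)\cong H^{n-1}(L)$, which is torsion free. By duality $H_T^{n+1}(L)$ is finite. Hence $\partial:H^n(L)\to H_T^{n-1}(L)$ is rationally surjective, and since the ranks agree its kernel is $A$. Thus $A=H_T^n(L)/\bbz u^{n/2}$.

By \eqref{gysin}, multiplication by $u^{n/2-1}$ maps $H_T^n(L)$ isomorphically onto $H_T^{2n-2}(L)$. It identifies the torsion of $H_T^n(L)$ with $\ker\int\cong\ker\tr$. This torsion group embeds isometrically in $A$, with cokernel the cyclic group $\int H_T^{2n-2}(L)\big/\bbz\int u^{n-1}$. If $\theta=ku^{n-1}$, then $k$ annihilates the ring $B(L)$. So $\int$ takes values in $\frac1k\bbz=\bbz\int u^{n-1}$, and the cokernel vanishes.
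\end{proof}

\section{Seifert Links in Dimension 3}

Let $S$ be a cone of dimension $2$. Let $o_j$ be the exceptional orbits of $L(S)$, let $\alpha_j$ be the orders of their isotropy groups, and put $\delta={\rm lcm}(\alpha_j)$. The isotropy group of $o_j$ acts on the tangent space of $S$ by the trivial character and a faithful one. By \eqref{euler} the latter has weight $\omega=\omega(S)$. Hence
\begin{equation}\label{P2}
\gcd(\omega,\delta)=1,\qquad P_2(S)\equiv\omega^2\pmod\delta.
\end{equation}

\begin{defn}
The cone $S$ is {\it primitive} if $\deg S=1/\delta$.
\end{defn}

In this case $\calo(\delta)$ is a line bundle of degree one on the underlying Riemann surface. So there is a smooth function $\varphi$ of weight $\delta$ on $L(S)$ which vanishes transversally along a single free orbit.

The next lemma is a form of classical computations; compare \cite{LW86} and \cite{HZ74}. We write $\gs(\cdot,\cdot)$ for the Dedekind sum.

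\begin{lem}\label{seifert}
Let $S$ be primitive. The $o_j$ generate the torsion of $H_1(L(S))$, and
\begin{gather}
q(o_j)=1+\frac{\omega}{\alpha_j}-\frac{\delta}{\alpha_j^2},\qquad \lk(o_i,o_j)=-\frac{\delta}{\alpha_i\alpha_j}\quad(i\neq j),\label{qform}\\
\sigma(S)=-1+\frac{1+P_2(S)}{3\delta}-4\sum_j\gs(\omega,\alpha_j).\label{sig}
\end{gather}
\end{lem}

\begin{proof}
A free orbit is null-homologous, being the zero set of $\varphi$, and it is homologous to $\alpha_jo_j$. The quotient of $H_1$ by the orbits is the first homology of a closed surface. This proves the first assertion.

The winding number of $\varphi$ shows that a free orbit links $o_j$ exactly $\delta/\alpha_j$ times. So the rational linking number of $o_i$ and $o_j$ is $\delta/\alpha_i\alpha_j$. The residue 2-form of $S$ has weight $\omega$ and extends without zeros to $W(S)$. It trivializes the contact bundle, and so defines a push-off $o_j'$ of $o_j$. In one period the circle action turns the contact planes $\omega$ times relative to this trivialization. Thus a free orbit near $o_j$ equals $\alpha_jo_j'$ plus $\omega$ meridians, and the linking number of $o_j$ with $o_j'$ is $\delta/\alpha_j^2-\omega/\alpha_j$.

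Choose connected surfaces $F_j\subset W(S)$ bounded by the $o_j$. The product of two of their classes in the dual lattice is the geometric intersection number minus the linking number of the boundaries. The geometric self-intersection of $F_j$ relative to $o_j'$ is congruent to $\chi(F_j)$ modulo $2$, because the relative first Chern class of $TW|_{F_j}$ vanishes. It is therefore odd, and \eqref{qform} follows.

For any cone $V$ of even dimension $n$, let $\hat V$ be the cone $f_i(x)=\tau_ix_0^{d_i}$, where $x_0$ has weight one and $(\tau_i)$ is a regular value of $f$. Then $\calz(\hat V)$ is the union of $W(V)$ and a positive disc bundle over $\calz(V)$. Since $H_n(\calz(V);\bbq)$ has dimension one, additivity of the signature gives
\begin{equation}\label{compact}
{\rm sign}\,\calz(\hat V)=\sigma(V)+1.
\end{equation}
The orbifold $\calz(\hat S)$ has Pontryagin number $(1+P_2)/\delta$ and isolated singular points of types $\frac1{\alpha_j}(\omega,1)$. The orbifold signature theorem \cite{Kaw78} now gives \eqref{sig}.
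\end{proof}

To realize a given form by \eqref{qform} we need an algebraic preparation.

\begin{lem}\label{basis}
Let $(A,q)$ satisfy $(*)$ and let $K_0$ be odd. There is an even multiple $\nu_0$ of $K_0$ with the following property. If $\gamma$ has order $\nu_0$ and $q(\gamma)=1/\nu_0$, then $A\perp\langle\gamma\rangle$ has an orthogonal basis $e_0,\ldots,e_r$, of orders $\nu_0,\ldots,\nu_r$ with $\nu_{j+1}\mid\nu_j$, such that $\sum e_j=\gamma$.
\end{lem}

\begin{proof}
For each prime $p$ dividing $2|A|$, take the $p$-part of $\nu_0$ larger than the exponent of $A_p$. We make one exception: if the largest level is even, take the $2$-part equal to the exponent of $A_2$. It suffices to find, in each $p$-primary part, an orthogonal basis in which all coordinates of $\gamma$ are units. We can then rescale these bases, order them by size, and add them over the primes.

So let $\gamma$ have order $p^k$, and let $\langle x\rangle$ be an orthogonal summand of $A_p$ of order $p^l<p^k$. Put $e=x+p^{k-l}\gamma$. Then $e$, $\lk(e,e)$ and $\lk(e,\gamma)$ all have order $p^l$. Hence $\langle x\rangle\perp\langle\gamma\rangle=\langle e\rangle\perp\langle\gamma'\rangle$, where $\gamma-\gamma'$ is a unit multiple of $e$. Continue with $\gamma'$ in place of $\gamma$.

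By $(*)$ this exhausts $A_p$, unless we are in the exceptional case. There we are left with $\langle\gamma'\rangle\perp E$, where $E$ is homogeneous and even of exponent $2^k$. This sum is homogeneous and not even, so it has an orthogonal basis. If $e=c\gamma'+x$ with $x\in E$ is a basis element, then $\lk(e,e)$ has order $2^k$, so $c$ is odd. Then $\lk(e,\gamma')$ has order $2^k$, and the $e$-coordinate of $\gamma'$ is odd.
\end{proof}

\begin{prop}\label{surface}
Let $(A,q)$ be the discriminant form of an even lattice of signature $\tau$, and assume $(*)$. Let $K$ be a positive multiple of $6$ and let $h$ be even. Then there is a primitive cone $S$ such that
\begin{enumerate}
\item the linking form of $L(S)$ is $(A,\lk)$, and $\sigma(S)\equiv\tau\pmod{8K}$;
\item every prime factor of $K$ divides $\delta$, and $1+h\omega(S)$ is prime to $K$.
\end{enumerate}
\end{prop}

\begin{proof}
{\it Choice of constants.} Apply Lemma \ref{basis} with $K_0$ equal to three times the odd part of $K$. Choose an odd integer $\omega^*$ as follows. For each odd prime $p\mid\nu_0$ we require $\omega^*\equiv\pm2$ modulo the $p$-part of $\nu_0$, with the sign chosen so that $p\nmid1+h\omega^*$. Multiply the $e_j$ by $\omega^*$, so that $\sum e_j=\omega^*\gamma$. We can write
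$$q(e_j)=1+\omega^*\rho_j/\nu_j$$
with integers $\rho_j$ prime to $\nu_0$. Evaluating $q$ on $\sum e_j$ gives
\begin{equation}\label{omega}
\omega^*\equiv\sum_{j=0}^r\bigl(\nu_0+\rho_j\nu_0/\nu_j\bigr)\pmod{2\nu_0}.
\end{equation}
In particular $\kappa=\sum_{\nu_j\ {\rm even}}\rho_j\nu_0/\nu_j$ is odd. All of this is preserved if we multiply $\omega^*$, the $e_j$ and the $\rho_j$ by an integer which is $3$ modulo $8$ and $1$ modulo the odd part of $\nu_0$. So we may assume $\kappa\equiv\pm3\pmod8$.

By Dirichlet's theorem there are distinct primes $a_0,\ldots,a_{r+1}$ with
$$a_j\rho_j\equiv1\quad(j\leq r),\qquad a:=a_0\cdots a_{r+1}\equiv1\pmod{4\nu_0}.$$
We may then take $\rho_j=a/a_j$. Put $\delta_0=\nu_0a$ and $\nu_{r+1}=\nu_{r+2}=1$. For $k\geq0$ put
$$a_{r+2}=c=1+k\delta_0,\qquad\delta=c\delta_0,\qquad\alpha_j=a_j\nu_j,\qquad\kappa_i=\sum_{j\leq i}\delta/\alpha_j.$$

{\it The cones.} With $z_{-1}=1$, let $S_k$ be given by
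$$x_j^{a_j}=s-jt\quad(0\leq j\leq r+2),\qquad z_i^{\nu_i/\nu_{i+1}}=z_{i-1}x_i\quad(0\leq i\leq r).$$
These equations are homogeneous if $s,t$ have weight $\delta$, $x_j$ has weight $\delta/a_j$, and $z_i$ has weight $\nu_{i+1}\kappa_i$. The projection to the $(s,t)$-plane is finite of degree $\delta$, and it is unramified off the lines $s=jt$.

Consider a non-zero point over the $j$-th line. The coordinates $x_i$ $(i\neq j)$ and $z_i$ $(i<j)$ do not vanish there, and their equations express them locally as functions of $(s,t)$. If $j>r$, the only remaining equation is $s-jt=x_j^{\alpha_j}$. If $j\leq r$, the equations with left sides $z_r,\ldots,z_j$ express $z_{r-1},\ldots,z_j$ and $x_j$ through $s,t,z_r$. The remaining equation then says that $s-jt$ is a unit times $z_r^{\alpha_j}$. So $S_k$ is a cone, ramified to order $\alpha_j$ over the $j$-th line.

The weights of the $x_j$ have greatest common divisor $\nu_0$, and the weight $\kappa_r$ of $z_r$ is prime to $\nu_0$ by \eqref{omega}. Hence the $\delta$-th roots of unity act freely on a general fiber of the projection, and they form its Galois group. It follows that $\calz(S_k)$ is a sphere with orbifold points of orders $\alpha_j$. Since $\deg S_k=1/\delta$, the cone is primitive. The group $H_1(L(S_k))$ has order $\prod\alpha_j/\delta=\nu_1\cdots\nu_r$, which is prime to $ac$. So it is generated by the classes $g_j=ac\,o_j$, $j\leq r$.

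{\it The linking form.} First let $k=0$. Summing the weights and degrees gives
$$\omega(S_0)=2\delta+\sum_j(\delta/\alpha_j-\delta)\equiv\omega^*\pmod{2\nu_0},$$
by \eqref{omega}. Since $a\equiv1\pmod{4\nu_0}$, formula \eqref{qform} becomes
\begin{equation}\label{gram}
q(g_j)=1+\frac{\omega^*\rho_j}{\nu_j}-\frac{\rho_j^2\nu_0}{\nu_j^2},\qquad\lk(g_i,g_j)=-\frac{\rho_i\rho_j\nu_0}{\nu_i\nu_j}\quad(i\neq j).
\end{equation}
On the other hand $\omega^*\lk(e_j,\gamma)=\lk(e_j,e_j)$, so $\lk(e_j,\gamma)=\rho_j/\nu_j$. The projections of the $e_j$ to $A$ are therefore $e_j-(\rho_j\nu_0/\nu_j)\gamma$. They generate $A$ and also satisfy \eqref{gram}. Both forms are non-degenerate, so the discriminant form of $W(S_0)$ is $(A,q)$. By (Q1), $\sigma(S_0)\equiv\tau\pmod8$.

For general $k$ we have
$$\omega(S_k)=c\bigl(\omega(S_0)-\delta_0\bigr)+\delta_0,\qquad P_2(S_k)=c^2\bigl(P_2(S_0)-\delta_0^2\bigr)+\delta_0^2.$$
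As $c\equiv1\pmod{\delta_0}$, the equations \eqref{gram} remain true modulo $\bbz$. So every $L(S_k)$ has linking form $(A,\lk)$, and every $S_k$ satisfies (2).

{\it The signature.} The only Dedekind sum in \eqref{sig} which depends on $k$ is $\gs(\delta_0,c)$. By reciprocity
$$4\gs(\delta_0,c)=-1-4\gs(1,\delta_0)+\frac{\delta_0^2+c^2+1}{3\delta_0c}.$$
Substituting, we find
$$\sigma(S_k)=\sigma(S_0)-k\Theta/3,\qquad\Theta=\delta_0^2+1-P_2(S_0).$$
It remains to show that $\Theta/24$ is an integer prime to $K$, for then a suitable $k$ gives $\sigma(S_k)\equiv\tau\pmod{8K}$. By \eqref{P2} we have $\Theta\equiv1-(\omega^*)^2\equiv-3\pmod{K_0}$, which deals with the odd primes.

For the prime $2$ note that, with $k=0$,
$$P_2(S_0)=2\delta^2+\sum_j\bigl((\delta/a_j)^2-\delta^2\bigr)+\sum_{i=0}^r(\nu_{i+1}^2-\nu_i^2)\kappa_i^2.$$
Here $\delta$ and $\delta/a_j$ are odd multiples of the even number $\nu_0$, so their squares are congruent to $\nu_0^2$ modulo $32$. Hence
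$$\Theta\equiv\sum_{i=0}^r(\nu_i^2-\nu_{i+1}^2)(\kappa_i^2-1)\pmod{16}.$$
If $\nu_{i+1}$ has the same $2$-part as $\nu_0$, the first factor is divisible by $32$. Otherwise $\kappa_i$ has the parity of $\kappa_r$ and is odd, so the second factor is divisible by $8$. The first factor is odd only for the one index with $\nu_i$ even and $\nu_{i+1}$ odd, and there $\kappa_i=\kappa$. Thus $\Theta\equiv\kappa^2-1\equiv8\pmod{16}$.
\end{proof}

We shall vary $S$ by cyclic covers. Call $\Lambda$ a {\it threshold} for $S$ if the following hold for every integer $l\geq\Lambda$.
\begin{enumerate}
\item[(a)] At each point of $S\setminus0$ whose isotropy order divides $l$, some homogeneous polynomial of degree $l$ is non-zero.
\item[(b)] If $l\equiv\omega\pmod\delta$, then at each point with non-trivial isotropy some homogeneous polynomial of degree $l$ has non-zero differential on $S$.
\end{enumerate}
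A threshold always exists. For (a) take monomials in the coordinates which do not vanish at the point. For (b) multiply such a monomial by a coordinate whose differential is non-zero on the faithful summand of the tangent space.

\begin{lem}\label{cover}
Let $S$ be primitive with threshold $\Lambda$, and let $N>1$ be prime to $\delta$ with $N\equiv-1\pmod{24K}$. Let $l,l'\geq\Lambda$ be prime to $N$, with $l\equiv\omega$ and $l'\equiv0\pmod\delta$. Then there is a primitive cone $S'=S(N;l,l')$ with
\begin{equation}\label{powers}
P_k(S')=N^kP_k(S)+(1-N^k)(l^k+l'^k)\qquad(k\geq1).
\end{equation}
It has the same $\alpha_j$ as $S$, the same $\omega$ modulo $\delta$, the same linking form, and the same signature modulo $8K$. The number $2N\max(l,l')$ is a threshold for $S'$.
\end{lem}

\begin{proof}
Let $f,f'$ be general of degrees $l,l'$. By Bertini's theorem their zero sets in $S\setminus0$ are smooth, reduced and disjoint. The exceptional orbits lie in $\{f=0\}$, because $l$ is prime to $\delta$. So
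$$S'=\{z^N=f,\ z'^N=f'\}\subset S\times\bbc^2$$
is a cone, where the old weights are multiplied by $N$ and $z,z'$ have weights $l,l'$. Clearly \eqref{powers} holds and $\deg S'=\deg S$.

Over $o_j$ we have $z=0$, and the $N$-th roots of unity permute the values of $z'$ transitively. So a single orbit lies over $o_j$, and its isotropy has order $\gcd(N\alpha_j,l')=\alpha_j$. All other orbits are free. By \eqref{powers}, $\omega(S')\equiv\omega\pmod\delta$. Lemma \ref{seifert} now shows that the linking form is unchanged, and that
$$\sigma(S')-\sigma(S)=\frac{N^2-1}{3}\cdot\frac{P_2(S)-l^2-l'^2}{\delta}.$$
By \eqref{P2} this is divisible by $8K$.

Let $\mu=\max(l,l')$ and $e\geq(2N-1)\mu$. At a point where $z'\neq0$, choose $0\leq i<N$ with $il'\equiv e\pmod N$. Multiplying $z'^i$ by a polynomial on $S$ of degree $(e-il')/N\geq\Lambda$ gives (a) in degree $e$. Where $z'=0$ the isotropy is trivial, and we use $z$ instead. For $e\geq2N\mu$, multiplying a polynomial of degree $e-l$ by $z$ gives (b).
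\end{proof}

\section{Raising the Dimension}

Let $S=\{f_i(x)=0\}$ be a primitive cone, let $n\geq4$ be even, and put $h=n-2$. Given $N\geq1$, multiply the weights of $S$ by $N$ and add variables $v_1,\ldots,v_h$ of weight one. Define
\begin{equation}\label{ext}
V=\{f_i(x)+g_i(v)=0\},
\end{equation}
where $g_i$ is a general form of degree $Nd_i$. The differential has maximal rank along $v=0$ because $S$ is a cone, and elsewhere by Sard's theorem. So $V$ is a cone of dimension $n$, with
\begin{equation}\label{index}
\omega(V)=N\omega(S)+h,\qquad\deg V=1/\delta N^2.
\end{equation}

\begin{prop}\label{raise}
The cone $V$ has the following properties.
\begin{enumerate}
\item The linking forms of $L(V)$ and $L(S)$ are isomorphic.
\item If $8K\cdot h!$ divides $N$, then $\sigma(V)\equiv\sigma(S)\pmod{8K}$.
\item With $c_k=c_k(S)$,
$$b(V)=n-\sum_j\Bigl(1-\frac1{\alpha_j}\Bigr)-\frac1\delta\Bigl(c_1+hc_2+\sum_{k=3}^{n-1}\binom{h}{k-1}N^{k-2}c_k\Bigr).$$
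\end{enumerate}
\end{prop}

\begin{proof}
(1) The submanifold $F=L(S)^{(N)}$ of $L=L(V)$ is the transverse zero set of $v$, and $T$ acts freely off $F$. So $i_!1=u^h$, and by \eqref{local} the ring isomorphism $B(L)\to B(F)$ preserves the trace. The function $\varphi$ has weight $N\delta$ on $F$ and vanishes on an orbit with isotropy of order $N$. Hence $\theta_F=\pm N^2\delta u$ and $\theta_L=i_!\theta_F=\pm N^2\delta u^{n-1}$. By Lemma \ref{kertr}, both linking forms are isomorphic to $\ker\tr$.

(2) For a rational function of $t$, let $I$ denote the constant term of its expansion at $0$ minus that of its expansion at $\infty$. For a cone of dimension at least two with Hilbert series $H(t)$ we have $\chi(\calz,\calo(-j))=I(t^jH)$. So by \eqref{euler} the polynomial $\chi_y(\calz)=\sum_p\chi(\calz,\Omega^p)y^p$ satisfies
$$(1+y)\chi_y(\calz)=I(\Phi),\qquad\Phi=\frac{\prod\vartheta(t^{w_j})}{\prod\vartheta(t^{d_i})},\qquad\vartheta(t)=\frac{1+yt}{1-t},$$
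where $\Phi$ is expanded in powers of $y$. For the cones of \eqref{compact} we have $\Phi_{\hat S}=\Phi_S\vartheta$ and $\Phi_{\hat V}(t)=\Phi_S(t^N)\vartheta(t)^{n-1}$.

For $k\geq1$ the function $E_k(t)=\sum_{i\geq1}i^kt^i$ is a polynomial of degree $k+1$ in $1/(1-t)$, and it vanishes at $t=0$ and $t=\infty$. Comparing values at these two points gives
$$\vartheta^{n-1}=1-\psi+\psi\vartheta+\sum_{k=1}^h\beta_k(y)E_k,\qquad\psi=\frac{1+y^{n-1}}{1+y},$$
with polynomials $\beta_k$. The functional $I$ is unchanged by the substitutions $t\mapsto\zeta t$ and $t\mapsto t^N$. Averaging over $\zeta^N=1$ turns $\vartheta(t)$ into $\vartheta(t^N)$ and $E_k(t)$ into $N^kE_k(t^N)$. Therefore
$$\chi_y(\calz(\hat V))=(1-\psi)\chi_y(\calz(S))+\psi\,\chi_y(\calz(\hat S))+\sum_{k=1}^hN^k\gamma_k(y),$$
with power series $\gamma_k$ independent of $N$. Taking $N=1,\ldots,h$ shows that they are polynomials.

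Now put $y=1$. Then $\psi=1$, and $\chi_1$ is the signature by the Hodge index theorem. By \eqref{compact}, $\sigma(V)$ is a polynomial in $N$ of degree at most $h$ with constant term $\sigma(S)$. It is integer valued, so its coefficients lie in $\frac1{h!}\bbz$. This proves (2).

(3) By the orbifold Gauss-Bonnet theorem, the orbifold Euler number of $\calz(V)$ is
$$c_{n-1}(V)\deg V=\frac1\delta\sum_{k=1}^{n-1}\binom h{k-1}N^{k-2}c_k.$$
All the isotropy lies on the curve $v=0$. The contribution of this curve is $c_1/\delta N$, which is the term $k=1$. To obtain the topological Euler number $n-b(V)$, we replace this term by the Euler number $c_1/\delta+\sum(1-1/\alpha_j)$ of the underlying curve.
\end{proof}

\section{$\eta$-Einstein Structures on Highly Connected Manifolds}

To reach every large Betti number we need a weak form of the Hilbert-Kamke theorem in which the variables lie in different progressions. The proof is a standard use of the circle method.

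\begin{lem}\label{hk}
Let $d\geq1$, and let $s$ be sufficiently large in terms of $d$. Fix residue classes $X_1,\ldots,X_s\subset\bbz$ and positive reals $\gamma_1,\ldots,\gamma_s$. Then there are an integer $D\geq1$ and $\epsilon>0$ with the following property. For every large $R$ there is $p\in\bbz^d$ such that, for all integers $|t|\leq\epsilon R^d$, the system
$$\sum_iy_i^k=p_k\quad(1\leq k<d),\qquad\sum_iy_i^d=p_d+Dt$$
has a solution with $y_i\in X_i\cap[\gamma_iR,2\gamma_iR]$.
\end{lem}

\begin{proof}
Write $e(x)=e^{2\pi ix}$. We use Weyl's inequality in the following form \cite[Proposition 4.3]{GT12}. There is $C=C(d)$ such that, if $0<\rho<1/2$ and $|\sum_{y=1}^Ye(\alpha_1y+\cdots+\alpha_dy^d)|\geq\rho Y$, then some positive integer $j\leq\rho^{-C}$ satisfies $\|j\alpha_k\|\leq\rho^{-C}Y^{-k}$ for all $k$. Assume $s\geq C(d+2)$.

For $\alpha\in(\bbr/\bbz)^d$ let $F_i(\alpha)$ be the same sum taken over $X_i\cap[\gamma_iR,2\gamma_iR]$. Let $\gM(Q)$ be the set of $\alpha$ for which some positive integer $j\leq Q$ satisfies $\|j\alpha_k\|\leq QR^{-k}$ for all $k$. Its measure is $O(Q^{d+1}R^{-\kappa})$, where $\kappa=d(d+1)/2$. Detect $X_i$ by additive characters, and write the interval as a difference of initial segments. Weyl's inequality then gives $F_i=O(Q^{-1/C}R)$ off $\gM(Q)$. Summing over the sets $\gM(2^{j+1}Q)\setminus\gM(2^jQ)$, we find that the integral of $\prod|F_i|$ over the complement of $\gM(Q)$ is $O(Q^{-1}R^{s-\kappa})$. In particular the integral over the whole torus is $O(R^{s-\kappa})$.

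Let $r(p)=\int\prod F_i(\alpha)\,e(-\alpha\cdot p)\,d\alpha$ be the number of tuples with power sums $p$. By the pigeonhole principle some $p$ has $r(p)\geq c_0R^{s-\kappa}$, with $c_0>0$ independent of $R$. Put $D=Q!$. On $\gM(Q)$ we have $\|Dt\alpha_d\|\leq DQ|t|R^{-d}$. So replacing $p_d$ by $p_d+Dt$ changes $r(p)$ by $O((Q^{-1}+DQ\epsilon)R^{s-\kappa})$. Choose $Q$ large and then $\epsilon$ small.
\end{proof}

\begin{thm}\label{main}
Given integers $m\geq2$ and $a,r\geq1$, there is $b_0$ with the following property. Let $M$ be a closed oriented $(2m-2)$-connected $(4m-1)$-manifold which bounds a parallelizable manifold. Suppose that the torsion of $H_{2m-1}(M)$ has order $a$, that the linking form satisfies $(*)$, and that $b_{2m-1}(M)\geq b_0$. Then the following are equivalent:
\begin{enumerate}
\item $M$ admits a Sasakian structure;
\item $b_{2m-1}(M)$ is even;
\item $M$ admits at least $r$ inequivalent negative Sasakian $\eta$-Einstein structures which induce its orientation.
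\end{enumerate}
Condition $(*)$ is automatic when $a$ is odd.
\end{thm}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by transverse Hodge theory \cite[Chapter 7]{BG08}. Assume (2). Put
$$n=2m,\qquad h=n-2,\qquad d=n-1,\qquad K=6|bP_{2n}|,\qquad b=b_{n-1}(M).$$
Let $(A,q)$ and $\tau$ be the discriminant form and the signature of a parallelizable handlebody bounded by $M$. There are finitely many possibilities for $(A,q)$ and for $\tau$ modulo $8K$, so we may regard them as fixed. Let $S$ be given by Proposition \ref{surface}, with invariants $\delta$ and $\omega$.

We shall apply Lemma \ref{cover} several times and then form a cone $V$ as in \eqref{ext}, with
$$N=8K\,h!\,\delta^2\ell_0,$$
where $\ell_0$ is a fixed prime not dividing $8K\,h!\,\delta$. By Propositions \ref{raise} and \ref{classif}, $L(V)\cong M$ as soon as $b(V)=b$. In what follows $R$ is a large parameter, and all implied constants are independent of $R$.

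{\it Step 1: a long progression.} Put $N_1=24K\delta-1$ and $R_i=(4N_1)^iR$, and fix $s$ large in terms of $d$. For $i=1,\ldots,s$ take $l_i,l_i'\in[R_i,2R_i]$ with
$$l_i\equiv\omega,\quad l_i'\equiv0\pmod\delta,\qquad l_i\equiv l_i'\equiv1\pmod{N_1}.$$
Apply Lemma \ref{cover} successively with the data $(N_1;l_i,l_i')$. This is possible because $R_{i+1}$ is a threshold after the $i$-th step. The resulting cone has
$$P_k=N_1^{sk}P_k(S)+(1-N_1^k)\sum_{i=1}^s\bigl((N_1^{s-i}l_i)^k+(N_1^{s-i}l_i')^k\bigr)=O(R^k).$$
By Lemma \ref{hk} we obtain cones $S_t$, $|t|\leq\epsilon R^d$, with threshold $R_{s+1}$. Their invariants $P_1,\ldots,P_{d-1}$ do not depend on $t$, and $P_d(S_t)=P_d(S_0)-(N_1^d-1)Dt$.

Choose $N_2>1$ congruent to $-1$ modulo $24K$, to $2$ modulo each prime which divides $\delta$ but not $K$, and to $0$ modulo each prime which divides $N(N_1^d-1)D$ but not $\delta$. Call a pair $l,l'\geq R_{s+1}$ {\it admissible} if it satisfies the conditions of Lemma \ref{cover} for $N_2$. Let $V_t(l,l')$ be the cone \eqref{ext} built from $S_t(N_2;l,l')$. Since $d$ is odd, $c_d$ equals $P_d/d$ plus a polynomial in $P_1,\ldots,P_{d-1}$. So Proposition \ref{raise} gives
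\begin{equation}\label{betti}
b(V_t(l,l'))=F(l,l')+Jt,\qquad J=\frac{N^{d-2}N_2^d(N_1^d-1)D}{d\,\delta}.
\end{equation}
Here $F$ is a polynomial in $l$, $l'$ and the $P_k(S_0)$, with coefficients independent of $R$. It has degree $d$ when $P_k$ is given degree $k$. The coefficient of $l'^d$ is $N^{d-2}N_2^{d-1}(N_2-1)/\delta>0$. The number $J$ is an integer, being a difference of Betti numbers, and each of its prime factors divides $\delta N_2$.

{\it Step 2: congruences.} Write $l=\omega(S_0)+\delta x$ and $l'=\delta x'$. The numbers $c_k$ of $S_0(N_2;l,l')$ are the coefficients of
\begin{equation}\label{chern}
\frac{(1+lu)(1+l'u)}{(1+N_2lu)(1+N_2l'u)}\sum_kc_k(S_0)(N_2u)^k.
\end{equation}
Recall that $h$ is even, $N_2$ is odd and $2\delta^2\mid N$. By Proposition \ref{raise}(3), the non-constant coefficients of $G=F/2$, as a polynomial in $x,x'$, are integers. So is the constant term, because $F$ is even at admissible pairs. We claim that for each prime $p\mid\delta N_2$ the congruence $G\equiv b/2\pmod p$ has a solution with non-zero gradient, and with $p\nmid ll'$ if $p\mid N_2$.

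Expanding \eqref{chern} to second order gives
$$G\equiv{\rm const}+\frac{N_2-1}{2}\bigl((1-hN_2\omega)x+(1+h\omega)x'\bigr)\pmod\delta.$$
The factor $(N_2-1)/2$ is prime to $\delta$. If $p\mid K$, then $p\nmid1+h\omega$ by Proposition \ref{surface}. If $p\mid\delta$ and $p\nmid K$, then $p\geq5$ and $N_2\equiv2$. The identity $(1-2h\omega)+2(1+h\omega)=3$ then shows that one of the two coefficients is a unit. This proves the claim for $p\mid\delta$.

If $p\mid N_2$, then $p\nmid\delta$, so $p\geq5$. By \eqref{chern},
$$G\equiv{\rm const}-(l+l'+hll')/2\delta\pmod p.$$
To solve $l+l'+hll'\equiv e$ for a given $e$, choose $l$ with $l(e-l)(1+hl)\not\equiv0$ and put $l'\equiv(e-l)/(1+hl)$. The claim follows.

By Hensel's lemma and the Chinese remainder theorem, there is a residue class of pairs $(x,x')$ modulo $JN_2$ on which $F\equiv b\pmod J$ and $ll'$ is prime to $N_2$.

{\it Step 3: conclusion.} Fix $C_1>0$ with $F(R_{s+1},R_{s+1})\leq C_1R^d$ for all large $R$. Given a large $b$, define $R$ by $b=2C_1R^d$. The coefficient of $l'^d$ in $F$ is positive, so there is a real number $y\geq R_{s+1}$ with $y=O(R)$ and $F(R_{s+1},y)=b$. By Step 2 there is an admissible pair $(l,l')$ at bounded distance from $(R_{s+1},y)$ with $F(l,l')\equiv b\pmod J$. Then $t=(b-F(l,l'))/J$ is an integer of size $O(R^{d-1})$, so $|t|\leq\epsilon R^d$. By \eqref{betti} the cone $V=V_t(l,l')$ has $b(V)=b$, and $L(V)\cong M$.

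By \eqref{powers} and \eqref{index}, $\omega(V)<0$ for large $R$, so Proposition \ref{exist} applies. Also $\omega(V)\equiv h\pmod{\ell_0}$. Hence $\ell_0$ divides the denominator of $|\omega(V)|^n\deg V$, and no other prime which is prime to $8K\,h!\,\delta$ does. So $r$ different choices of $\ell_0$ give $r$ inequivalent structures.
\end{proof}

\begin{cor}
Let $M$ be a $(2m-2)$-connected rational homology $(4m-1)$-sphere, $m\geq2$, which bounds a parallelizable manifold and whose linking form satisfies $(*)$. For all large $k$ and all $\Sigma\in bP_{4m}$, the manifold $M\#\Sigma\#2k(S^{2m-1}\times S^{2m})$ admits a negative Sasakian $\eta$-Einstein structure and a Lorentzian Sasakian-Einstein metric.
\end{cor}

\section{An Obstruction at the Prime 2}

Condition $(*)$ allows at most one even level. We now show that the number of even levels of a link is bounded in terms of the dimension alone. This is a higher dimensional counterpart of Hillman's restrictions for Seifert 3-manifolds \cite{Hil11}.

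\begin{thm}\label{obstruction}
The linking form of the link of a cone of even dimension $n$ has fewer than $8n$ even levels. Hence, for every $m\geq2$ there is a $(2m-2)$-connected $(4m-1)$-manifold $M$, bounding a parallelizable manifold, such that no $M\#k(S^{2m-1}\times S^{2m})$ is homotopy equivalent to the link of a cone.
\end{thm}

\begin{proof}
We use $2$-adic coefficients throughout. Adding an orthogonal summand with at most two generators changes $\ev$ by at most $2$. Let $L$ be the link of a cone of any dimension $n\geq2$. We first prove that
\begin{equation}\label{kernel}
\ev B(L^{(N)})\leq\ev B(L)+8.
\end{equation}

Suppose that $n$ is even. The unit element has maximal order in the ring $B(L)$. So it lies in a non-degenerate homogeneous summand $P$ with at most two generators. Indeed, take $P=\langle1\rangle$ if $\tr(1)$ has maximal order, and otherwise take $P=\langle1,y\rangle$ with $\tr(y)$ of maximal order. The complement $P^\perp$ lies in $\ker\tr$, with cyclic quotient. By Lemma \ref{kertr}, $P^\perp$ is also an orthogonal summand of the linking form $A$ of $L$, and its complement there has at most two generators. Hence
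\begin{equation}\label{AB}
|\ev A-\ev B(L)|\leq4.
\end{equation}
The same holds for $L^{(N)}$, with the same $A$, and \eqref{kernel} follows.

Suppose that $n$ is odd. Put $H=H_T^{n-1}(L)$ and $v=u^{(n-1)/2}$, and equip $H$ with the non-degenerate form $(x,y)=\int xy$. By \eqref{gysin}, $H$ is free with $H/\langle v\rangle=H^{n-1}(L)$, and multiplication by $u$ is surjective in even degrees from $n-1$ on. So $B(L)$ is obtained from $H$ by reducing the form modulo integers and dividing by the radical. Also $H_T^{2n-2}(L)=vH$, so the ideal $(H,H)$ equals $(v,H)$. As before, this gives a splitting $H=P\perp H_0$ with $v\in P$ and $P$ of rank at most two.

For $a\in H^n(L)$ and $x\in H$ we have $(\partial a,x)=\langle a\cup x|_L,[L]\rangle$. By Poincar\'e duality, every linear form on $H$ which kills $v$ is thus represented by an element of $H$. So $H_0$ contains its dual lattice. It is therefore an orthogonal sum of unimodular lattices scaled by $2^{-k}$, for distinct $k\geq0$.

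Passing to $L^{(N)}$ enlarges $H$ by a rational multiple of $v$. It also divides the form by $N$, because $\theta$ is multiplied by $N$. So the splitting persists, and the scales of $H_0$ are all shifted by the same amount. The only new even level that $H_0$ can contribute comes from $k=0$. Thus \eqref{kernel} holds, even with $5$ in place of $8$.

Now let the action on $L$ be effective, and let $F$ be the fixed set of $-1\in T$. It is cut out transversally, in the space of the variables of even weight, by the equations of even degree. So $F$ is empty, or it is the link of a cone of smaller dimension with a non-effective action. Its normal bundle is a difference of two representations with odd weights, so its Euler class in $B(F)$ is a $2$-adic unit. By \eqref{local}, the forms $B(L)$ and $B(F)$ agree up to this unit, and $\ev B(L)=\ev B(F)$.

If $F$ is empty or a union of orbits, then $\ev B(F)=0$. So \eqref{kernel} and induction on the dimension give $\ev B(L)\leq8(n-2)$. For even $n$, \eqref{AB} now gives $\ev A<8n$.

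For the last statement, let $M$ bound the parallelizable handlebody whose lattice is the sum of the forms $\left(\begin{smallmatrix}0&2^k\\2^k&0\end{smallmatrix}\right)$, $1\leq k\leq16m$.
\end{proof}

Theorem \ref{obstruction} concerns complete intersections only. Our methods also leave open the case of small Betti number, apart from spheres, and the case of manifolds which bound no parallelizable manifold. In particular we do not know the answer to the following question.

\begin{prob}
Is there a closed $(2m-2)$-connected $(4m-1)$-manifold, $m\geq2$, which bounds a parallelizable manifold and has even $b_{2m-1}$, but admits no Sasakian structure?
\end{prob}

\end{document}
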